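\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\arccot}{arccot}
\newcommand\bfc{{\mathbf c}}
\newcommand\bfe{{\mathbf e}}
\newcommand\bfv{{\mathbf v}}
\newcommand\bfx{{\mathbf x}}
\newcommand\bfy{{\mathbf y}}
\newcommand\bfz{{\mathbf z}}

\begin{document}

\title{Error bounds for the erasure/list scheme from the union bound:\\
the binary and spherical cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Barg's bounds on the error and erasure exponents of
binary linear codes and of spherical codes. It uses only the union bound and a
pointwise comparison of noise levels. The spherical theorem is false as
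printed; we prove it in corrected form and show why corrections are needed.
\end{abstract}

\section{Introduction}

The classical lower bounds on the reliability of the binary symmetric and
Gaussian channels consist of three pieces. The two low-rate pieces follow from
the union bound. Most of the work goes into the third piece, which lies above
the critical rate. For random codes it is obtained from Shannon's geometric
calculation \cite{sha59} or from Gallager's parametric bound \cite{gal65}. For
a code with a known distance distribution, one usually confines the received
vector to a ball or a cone and estimates the pairwise error probabilities
inside that region \cite{gal63,pol94}.

Barg \cite{bar04} applied the last method to a variant of Forney's erasure
decoding \cite{for68}. Given a code $C$ and a margin $t$, the decoder $\psi_t$
outputs $\bfx\in C$ on receiving $\bfy$ when
\begin{equation}\label{eq:decoder}
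\dist(\bfy,\bfx')-\dist(\bfy,\bfx)\ge 2t
\qquad\text{for every }\bfx'\in C\setminus\{\bfx\},
\end{equation}
and erases if no codeword passes this test. Let $P_e$ be the probability of a
wrong output. As in \cite{for68,bar04}, erasures are estimated through the
probability $P_x$ of an erasure or a wrong output. The main results of
\cite{bar04} are exponential bounds on $P_e$ and $P_x$ for binary linear codes
(Theorem~2 there, improving on Blokh and Zyablov \cite{blo82}) and for
spherical codes (Theorem~5). The binary proof locates the largest term of a
triple sum. The spherical proof applies the Laplace method to a double
integral built from caps on the surface of a cone.

We show that these calculations can be avoided. A rate above the critical rate
of the channel is exactly the critical rate of some \emph{less noisy} channel.
On that channel the unrestricted union bound already gives an exponent of
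sphere-packing form. This form passes back to the original channel because the
output density, suitably normalized, is at every point a monotone function of
the noise level. We never estimate a pairwise probability inside a region, and
we need neither the Laplace method nor Shannon's asymptotics for the angle of
the received vector. The bounds come with an explicit factor linear in the
length.

Later work on erasure decoding has taken other routes. Random coding exponents
for discrete channels were found from moments of distance enumerators in
\cite{mer08,som11}, and for simplified decoders in \cite{wei14}. Gallager-type
bounds for linear codes appear in \cite{hof10}. The recent approach of
\cite{elk26} gives a weakened form of Forney's exponents. Two earlier ideas
are close to ours. Atar and Merhav \cite{ata15} compare error exponents of
different channels by a change of measure, using the R\'enyi divergence.
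Swannack, Erez and Wornell \cite{swa13} rederive Shannon's bound (the case
$t=0$) and observe that his cone can be replaced by an inscribed ball. Such
shifted balls also occur in Divsalar's bound \cite{div99}, and one is implicit
in Lemma~\ref{lem:gauss} below. What we add is the reduction to the plain
union bound on a channel for which the given rate is critical.

Section~\ref{sec:binary} introduces the method in the binary case, whose proof
is completed in the appendix. We obtain Theorem~2 of \cite{bar04}, with a sign
misprint corrected and with two of its hypotheses removed.

Section~\ref{sec:spherical} treats spherical codes. Here our statement departs
from Theorem~5 of \cite{bar04} in two respects. The low-rate formula is changed
by a term of second order in the margin. The erasure bound is stated for a
planar version of the test \eqref{eq:decoder}, which is the version that the
calculation in \cite{bar04} describes. Section~\ref{sec:related} shows that the
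theorem fails if either change is omitted, and gives an erasure bound for the
unmodified test. All references to \cite{bar04} are to its arXiv version.

\section{The binary case}\label{sec:binary}

Consider a binary symmetric channel with crossover probability $p\in(0,1/2)$,
and let $t=\tau n$ with $0\le\tau<1/2$. We write $P_p$ for the law of the error
vector $\bfe\in\{0,1\}^n$, $|\bfe|$ for its weight, $h$ and $D$ for the binary
entropy and divergence in bits, and $\bar x=1-x$. For $0<R<1$ let
$\delta\in(0,1/2)$ satisfy $h(\delta)=1-R$.

We use linear codes whose weight distribution satisfies
\begin{equation}\label{eq:spectrum}
A_w<2^{n(h(w/n)-h(\delta))},\qquad w=1,\dots,n.
\end{equation}
In particular, their distance exceeds $\delta n$. A random parity-check matrix
with $m=\lfloor nh(\delta)+\log_2n\rfloor+1$ rows gives
$\mathbb EA_w=\binom nw2^{-m}$, so by Markov's inequality each of the $n$
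conditions fails with probability less than $1/n$. Hence such codes exist with
rate tending to $R$.

Put $u=p\bar p$, $\nu=\log_2(\bar p/p)$, and
\[
\rho_0^\pm=\frac{\sqrt{u+\tau^2(1-2p)^2}-p}{1-2p}\pm\tau,\qquad
\omega_0=2\,\frac{\sqrt{u+\tau^2(1-4u)}-2u}{1-4u}.
\]
Barg's exponents are
\[
M_\pm=\left\{\begin{array}{l@{\qquad}l@{\qquad}c}
-\delta\big(h(\frac12+\frac\tau\delta)+\frac12\log_2u\big)\pm\nu\tau,
 &\delta\ge\omega_0,&{\rm(a)}\\[2mm]
D(\rho_0^\pm\|p)+1-R-h(\rho_0^\mp),&\omega_0>\delta\ge\rho_0^\mp,&{\rm(b)}\\[2mm]
D(\delta\pm2\tau\|p),&\rho_0^\mp>\delta.&{\rm(c)}
\end{array}\right.
\]

\begin{theorem}\label{thm:binary}
Let a linear code satisfying \eqref{eq:spectrum} be decoded by $\psi_t$. Then
\begin{align*}
P_e&\le(n+1)2^{-nM_+}\qquad\text{if }\delta+2\tau\ge p,\\
P_x&\le(n+1)2^{-nM_-}\qquad\text{if }\delta-2\tau\ge p.
\end{align*}
\end{theorem}

Cases (a) and (b) are the union bound. Case (c) is case (b) for a smaller
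crossover probability $q$, followed by the next lemma. The appendix has the
details.

\begin{lemma}\label{lem:bsc}
If $0<q\le p\le a<1$, then for every $F\subset\{0,1\}^n$
\[
2^{nD(a\|p)}P_p(F)\le 2^{nD(a\|q)}P_q(F)+1.
\]
\end{lemma}

\begin{proof}
For each $\bfe$ the quantity
$2^{nD(a\|p)}P_p(\bfe)=2^{-nh(a)}(p/\bar p)^{|\bfe|-an}$ is monotone in $p$.
It is therefore at most the sum of its values at $q$ and at $a$. Sum over
$\bfe\in F$ and use $D(a\|a)=0$.
\end{proof}

\begin{remark}
The first condition in Theorem~\ref{thm:binary} holds at all rates up to
capacity. The second is the range $R\le1-h(p+2\tau)$, with $p+2\tau<1/2$, in
which \cite{bar04} makes a nontrivial claim. The additional hypotheses
$R\ge1-h(1/2-\tau)$ and $\tau\le p/2$ of that paper are not needed. Here and in
the next section, the exponents at rate zero follow by letting $R\to0$.
\end{remark}

\begin{remark}
In \cite{bar04} the boundary between (b) and (c) is printed as
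$\delta=\rho_0^\pm$, which would make $M_+$ jump upward as the rate grows. The
appendix of that paper places it at $\delta+2\tau=\rho_0^+$, that is, at
$\delta=\rho_0^-$, as we do. For $M_-$ the printed version also follows from
our proof, which establishes (b) at all admissible rates. Note that the point
of the theorem is that one code satisfies both bounds. A bound on the best
attainable $P_e$ alone would be trivial, since for $t\ge1$ a linear code with
a word of weight one always erases.
\end{remark}

\section{Spherical codes}\label{sec:spherical}

Now let $C$ be a set of unit vectors in $\mathbb R^n$, and let $\dist$ be the
angle between vectors. When $\bfx$ is sent at signal-to-noise ratio $A$, the
received vector is $\bfy=\sqrt{An}\,\bfx+\bfz$ with $\bfz$ standard Gaussian.
We denote its law by $P_A$. Shannon's sphere-packing exponent is
\[
E_{sp}(\rho,A)=\frac A2-\frac{\sqrt A}2\,g\cos\rho-\ln(g\sin\rho),
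\]
where $g=g(\rho,A)=\frac12\big(\sqrt A\cos\rho+\sqrt{A\cos^2\rho+4}\big)$ is the
positive root of
\begin{equation}\label{eq:g}
g^2=1+g\sqrt A\cos\rho.
\end{equation}
For $A=\cot^2\rho$ we have $g=1/\sin\rho$ and $E_{sp}=0$.

Fix a rate $R>0$ in nats and put $\theta_s=\theta_s(R)=\arcsin e^{-R}$. For
$j=0,\dots,\lfloor nR\rfloor$ define $\vartheta_j\in[\theta_s,\pi/2]$ by
$e^{nR}\sin^n\vartheta_j=e^j$. We use codes of size at most $e^{nR}$ in which
\begin{equation}\label{eq:code}
\text{each codeword has fewer than $e^j$ others within angle $\vartheta_j$,
for every $j$.}
\end{equation}
In particular, their distance exceeds $\theta_s$. Such codes come from the
usual deletion argument. A cap of angular radius $\theta\le\pi/2$ has
normalized area at most $\sin^{n-1}\theta$ (substitute
$\sin\phi=\sin\theta\sin\xi$ in $\int_0^\theta\sin^{n-2}\phi\,d\phi$). Among
$\lfloor e^{nR}/n^2\rfloor$ independent uniform points, a given one therefore
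violates \eqref{eq:code} with probability at most $(nR+1)e^R/n^2$, by Markov's
inequality. For some choice of the points, deleting the violators leaves codes
of rate tending to $R$.

Along with $\psi_\tau$ we consider the \emph{planar} decoder $\hat\psi_\tau$.
In comparing $\bfx$ with $\bfx'$ in \eqref{eq:decoder}, it replaces $\bfy$ by
its projection $\hat\bfy$ on the span of $\bfx$ and $\bfx'$. The angles from
$\bfy$ to these two codewords are obtained from the angles from $\hat\bfy$ by
the map $\phi\mapsto\arccos(\lambda\cos\phi)$, where
$\lambda=\|\hat\bfy\|/\|\bfy\|$. The derivative of this map lies in $[0,1]$, so
\begin{equation}\label{eq:planar}
\psi_\tau(\bfy)=\bfx\quad\text{implies}\quad\hat\psi_\tau(\bfy)=\bfx.
\end{equation}

Let $0\le\tau<\pi/4$. We take $\sigma=\tau$ for errors and $\sigma=-\tau$ for
erasures, and write
\[
\gamma=\theta/2+\sigma,\qquad I=\big(\max(0,-2\sigma),\,\pi/2\big).
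\]
Thus $0<\gamma<\pi/2$ for $\theta\in I$, as the formulas below require. Suppose
that $\theta_s\in I$. Following \cite{bar04}, let
$(\theta_R,\rho_R)\in I\times(0,\pi/2)$ be the solution $(\theta,\rho)$ of
\begin{equation}\label{eq:system}
\cot\theta=\frac{\cos^2\rho\,\tan\gamma}{\cos2\gamma-\cos2\rho},\qquad
R+\ln\sin\theta+\frac12\ln\Big(1-\frac{\tan^2\gamma}{\tan^2\rho}\Big)=0.
\end{equation}
Let $\theta_1\in I$ be the root of $A\sin(\theta+2\sigma)=4\cot\theta$, let
$R^*$ be the rate at which $\theta_R=\theta_1$, and put
$\theta_2=\theta_s(R^*)$. The proof will show that these quantities exist and
are unique. Define
\[
M_\sigma(R)=\left\{\begin{array}{l@{\qquad}l@{\qquad}c}
\frac A4(1-\cos(\theta_s+2\sigma)),&\theta_s>\theta_1,&{\rm(a)}\\[2mm]
\frac A4(1-\cos(\theta_1+2\sigma))+\ln\dfrac{\sin\theta_s}{\sin\theta_1},
 &\theta_1\ge\theta_s\ge\theta_2,&{\rm(b)}\\[3mm]
E_{sp}(\rho_R,A),&\theta_2>\theta_s.&{\rm(c)}
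\end{array}\right.
\]
As in Shannon's bound, case (c) ends where the exponent reaches zero, so in
this case we assume $\rho_R\ge\arccot\sqrt A$.

\begin{theorem}\label{thm:spherical}
Let $C$ be a code of size at most $e^{nR}$ satisfying \eqref{eq:code}, and let
$K=e(nR+1)$. For every transmitted codeword,
\begin{align*}
P_e&\le(K+1)e^{-nM_\tau(R)}&&\text{under both $\psi_\tau$ and $\hat\psi_\tau$},\\
P_x&\le(K+1)e^{-nM_{-\tau}(R)}&&\text{under $\hat\psi_\tau$, if $\theta_s>2\tau$}.
\end{align*}
\end{theorem}

Fix the transmitted codeword $\bfx$, and let $F_\sigma$ be the event that
\[
\dist(\hat\bfy,\bfx)-\dist(\hat\bfy,\bfx')\ge2\sigma
\qquad\text{for some }\bfx'\in C\setminus\{\bfx\}.
\]
By \eqref{eq:planar}, a wrong output of either decoder implies $F_\tau$. A
wrong output or an erasure of $\hat\psi_\tau$ implies $F_{-\tau}$. So it is
enough to bound $P_A(F_\sigma)$. This takes two lemmas, the first of which is
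the union bound at an arbitrary signal-to-noise ratio $B$.

\begin{lemma}\label{lem:union}
Let $f_B(\theta)=\frac B2\sin^2\gamma-\ln\sin\theta-R$. Then
\[
P_B(F_\sigma)\le K\exp\Big(-n\min_{\theta_s\le\theta\le\pi/2}f_B(\theta)\Big).
\]
\end{lemma}

\begin{proof}
Let $\theta\in[\theta_s,\pi/2]$ and $\dist(\bfx,\bfx')\ge\theta$. Then
$\dist(\hat\bfy,\bfx)+\dist(\hat\bfy,\bfx')\ge\theta$, so $\bfx'$ can cause
$F_\sigma$ only if $\dist(\hat\bfy,\bfx)\ge\gamma$. In that case the projected
noise has length at least $\sqrt{Bn}\sin\gamma$. It is a standard Gaussian
vector of dimension at most two, so this has probability at most
$\exp(-\frac{nB}2\sin^2\gamma)$.

Group the codewords by their angle from $\bfx$ into the intervals
$(\vartheta_j,\vartheta_{j+1}]$, the last of which ends at $\pi$. Group $j$ has
at most $e^{j+1}=e\cdot e^{nR}\sin^n\vartheta_j$ members, so it contributes at
most $e\cdot e^{-nf_B(\vartheta_j)}$. There are at most $nR+1$ groups.
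\end{proof}

The second lemma is the Gaussian counterpart of Lemma~\ref{lem:bsc}.

\begin{lemma}\label{lem:gauss}
Let $0<\rho<\pi/2$ and $\cot^2\rho\le A\le B$. If an event $F$ depends only on
the direction of $\bfy$, then
\[
e^{nE_{sp}(\rho,A)}P_A(F)\le e^{nE_{sp}(\rho,B)}P_B(F)+1.
\]
\end{lemma}

\begin{proof}
Let $g=g(\rho,A)$. The vector $\bfv=\bfy/(g\sqrt n)$ has density
\[
p_A(\bfv)=\Big(\frac{ng^2}{2\pi}\Big)^{n/2}
\exp\Big(-\frac n2\|g\bfv-\sqrt A\,\bfx\|^2\Big),
\]
and $P_A(F)=\int_Fp_A$ because $F$ is invariant under scaling. By \eqref{eq:g},
\begin{equation}\label{eq:density}
e^{nE_{sp}(\rho,A)}p_A(\bfv)=\Big(\frac n{2\pi\sin^2\rho}\Big)^{n/2}
\exp\Big(-\frac n2\big(\|\bfv\|^2+g\sqrt A\;T(\bfv)\big)\Big),
\end{equation}
where $T(\bfv)=(1+\|\bfv\|^2)\cos\rho-2\langle\bfv,\bfx\rangle$. The right-hand
side depends on $A$ only through $g\sqrt A$, which increases with $A$. So for
each $\bfv$ it is monotone in $A$, and is at most the sum of its values at $B$
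and at $\cot^2\rho$. Integrate over $F$ and use $E_{sp}(\rho,\cot^2\rho)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spherical}]
We have $f_B'(\theta)=\frac14(B-\alpha(\theta))\sin2\gamma$, where
$\alpha(\theta)=4\cot\theta/\sin2\gamma$. On $I$ the function $\alpha$ decreases
from $\infty$ to $0$, since
\[
(\ln\alpha)'=-\cot\theta-\frac{\cos2\sigma}{\cos\theta\,\sin2\gamma}<0.
\]
Thus $f_B$ decreases up to the unique root of $\alpha(\theta)=B$ and increases
after it. For $B=A$ this root is $\theta_1$. The minimum in
Lemma~\ref{lem:union} is therefore $f_A(\theta_s)$ if $\theta_s>\theta_1$, and
$f_A(\theta_1)$ otherwise. These values are (a) and (b).

For (c), put $k=\cot\theta\,\sin2\gamma>0$. Since
$\cos2\gamma-\cos2\rho=2\cos^2\gamma\cos^2\rho\,(\tan^2\rho-\tan^2\gamma)$,
the system \eqref{eq:system} is equivalent to
\begin{equation}\label{eq:explicit}
\tan^2\rho=(1+1/k)\tan^2\gamma,\qquad
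R=r(\theta):=\tfrac12\ln(1+k)-\ln\sin\theta.
\end{equation}
From $k'\le\cot\theta$ we get $r'<0$, and $r(\theta_s)>R>0=r(\pi/2)$. Hence the
solution exists and is unique, $\theta_R$ decreases with $R$, and
$R^*=r(\theta_1)$.

Now let $R>R^*$ and $(\theta,\rho)=(\theta_R,\rho_R)$, and choose
$B=\alpha(\theta)$. Then $\theta$ minimizes $f_B$, and $B>A$ because
$\theta<\theta_1$. Also $k=B\sin^2\gamma\cos^2\gamma$. By \eqref{eq:explicit},
the number $g=\sqrt B\cos^2\gamma/\cos\rho$ satisfies $g^2\sin^2\rho=1+k$, and so
\[
g^2=1+k+B\cos^4\gamma=1+B\cos^2\gamma=1+g\sqrt B\cos\rho.
\]
Thus $g=g(\rho,B)$, and
\begin{equation}\label{eq:critical}
E_{sp}(\rho,B)=\tfrac B2\sin^2\gamma-\tfrac12\ln(1+k)=f_B(\theta).
\end{equation}
Lemma~\ref{lem:union} now gives $e^{nE_{sp}(\rho,B)}P_B(F_\sigma)\le K$. The
event $F_\sigma$ depends only on the direction of $\bfy$, so
Lemma~\ref{lem:gauss} gives $e^{nE_{sp}(\rho,A)}P_A(F_\sigma)\le K+1$. This
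is (c).
\end{proof}

\begin{remark}
For $\tau=0$ the two decoders coincide and $k=\cos\theta$. Then
\eqref{eq:explicit} gives $\cos\theta_R=\cos^2\theta_s$ and $\rho_R=\theta_s$,
and we recover all three pieces of Shannon's bound \cite{sha59}. For any
$\tau$, \eqref{eq:explicit} parametrizes the high-rate curve explicitly by
$\theta$.
\end{remark}

\begin{remark}
The estimates are linear in the numbers of neighbors, so they can be averaged
over $\bfx$. The same exponents therefore hold for the average probabilities
of any code of distance at least $\theta_s$ that satisfies the counting
conditions on average and up to a subexponential factor. These are the codes
considered in \cite{bar04}.
\end{remark}

\section{Related results: The printed bound and the angular decoder}
\label{sec:related}

Throughout this section $\tau>0$. Recall that at most $n+1$ vectors in
$\mathbb R^n$ can have pairwise obtuse angles. So in any spherical code of
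positive rate, almost every codeword $\bfx$ has a neighbor $\bfx'$ at angle at
most $\pi/2$.

\medskip\noindent
1. \emph{The low-rate formula.} Where we have
$\frac A4(1-\cos(\theta+2\sigma))=\frac A2\sin^2\gamma$, in (a), (b) and the
stationarity condition for $\theta_1$, Theorem~5 of \cite{bar04} has
\[
J(\theta)=\tfrac A4(1-\cos(\theta+\sigma))-G(\theta,\sigma)
=\tfrac A2\sin^2\beta-\tfrac12\ln(1-Ac(\theta)).
\]
Here $\beta=(\theta+\sigma)/2$, $\Delta=\sin^2\gamma-\sin^2\beta$ and
$c(\theta)=\Delta\cos^2\beta/\cos^2\gamma$. The discrepancy is a slip in
simplification. The saddle point $\phi_0$ found in that paper satisfies
$\tan^2\phi_0=(1+1/k)\tan^2\gamma$ with $k=A\sin^2\gamma\cos^2\gamma$. The
calculation leading to \eqref{eq:critical} shows that the pairwise exponent at
this point is $\frac A2\sin^2\gamma$.

The two expressions differ by $O(\tau^2)$, and $-\ln(1-x)\ge x$ gives
\begin{equation}\label{eq:gap}
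J(\theta)\ge\frac A2\sin^2\gamma+\frac{A\Delta^2}{2\cos^2\gamma}.
\end{equation}
The printed value is too large for erasures. Place $\bfx$ at polar angle $0$
and its neighbor $\bfx'$ at a polar angle in $(0,\pi/2]$. Neither decoder
outputs $\bfx$ if the polar angle of $\hat\bfy$ lies in $(\pi/4-\tau,\pi)$.
This sector is at distance $\sqrt{An}\sin(\pi/4-\tau)$ from the signal. Hence
for every sequence of codes of positive rate
\[
P_x\ge\exp\big(-\tfrac{nA}2\sin^2(\pi/4-\tau)-o(n)\big).
\]
As $R\to0$, our $M_{-\tau}(R)$ tends to this exponent and is thus optimal in
the limit. For small $\tau$ the printed bound tends to $J(\pi/2)$, which is
strictly larger by \eqref{eq:gap}.

The printed value also fails for errors. Take $\theta_s=\pi/4$ and
$\sigma=\tau<\pi/8$. Since $\Delta=\sin(\tau/2)\sin(\theta+3\tau/2)$, both $c$
and $c'$ are positive on $(0,\pi/4]$. Let $A$ increase to $1/c(\pi/4)$. Then
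$J'(\pi/4)\to\infty$, so the equation $J'(\theta)=\cot\theta$ for $\theta_1$
has a root below $\theta_s$, and the printed exponent is $J(\pi/4)\to\infty$.
But a code of distance $\pi/4$ produces a wrong output whenever $\bfy$ is
within angle $\pi/8-\tau$ of a wrong codeword. The exponent of that event stays
bounded when $A$ does.

\medskip\noindent
2. \emph{The decoder.} The cap computed in \cite[Lemma~10]{bar04} consists of
received vectors whose \emph{projection} is turned from $\bfx$ toward $\bfx'$
by at least $\theta/2+\tau$. By \eqref{eq:planar} this overestimates the errors
of $\psi_\tau$, which is harmless. With $-\tau$ in place of $\tau$ it
underestimates the erasures.

Indeed, $\dist(\bfy,\bfx)$ tends in probability to $\phi_A:=\arccot\sqrt A$,
while the neighbor $\bfx'$ satisfies $\dist(\bfy,\bfx')\le\pi/2+o(1)$ with
probability tending to one. If $A<\tan^22\tau$, then $\pi/2-\phi_A<2\tau$.
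Under $\psi_\tau$ we then have $P_x\to1$ for all codes of positive rate,
although $M_{-\tau}(R)>0$ for small $R$. A valid erasure bound for $\psi_\tau$
follows from Shannon's random coding argument.

\begin{proposition}
If $\theta_s-2\tau>\phi_A$, the codes of Theorem~\ref{thm:spherical} can be
chosen, with rate tending to $R$, so that under $\psi_\tau$
\[
-\frac1n\ln P_x\ge\min_{\phi_A\le\phi\le\theta_s-2\tau}
\Big(E_{sp}(\phi,A)+\ln\frac{\sin\theta_s}{\sin(\phi+2\tau)}\Big)-o(1).
\]
\end{proposition}

\begin{proof}
If $\dist(\bfv,\bfx)\ge\rho$, then $T(\bfv)\ge(1-\|\bfv\|)^2\cos\rho\ge0$, so
\eqref{eq:density} is nonincreasing in $A$. Comparison with $\cot^2\rho$ gives
\[
P_A(\dist(\bfy,\bfx)\ge\rho)\le e^{-nE_{sp}(\rho,A)}
\qquad(\phi_A\le\rho<\pi/2).
\]
Consider the random points used to obtain \eqref{eq:code}. Given $\bfx$ and
$\bfy$ with $\dist(\bfy,\bfx)\le\phi\le\theta_s-2\tau$, decoding fails only if
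another point lies within $\phi+2\tau$ of $\bfy$. This has probability at most
$e^{nR}\sin^{n-1}(\phi+2\tau)$. Split the range of $\dist(\bfy,\bfx)$ into $n$
equal parts of $[\phi_A,\theta_s-2\tau]$ and the two outer intervals. On each
inner part multiply the two estimates. Below $\phi_A$ use only the second, and
above $\theta_s-2\tau$ only the first. This proves the bound for the expected
failure probability. Now also delete the points whose failure probability
exceeds $n$ times this expectation. Their expected fraction is at most $1/n$,
and deletion cannot increase the failure probability of the remaining points.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Let $\sigma=\pm\tau$, and let $F_\sigma$ be the event that
$|\bfe|-|\bfe+\bfc|\ge2\sigma n$ for some nonzero codeword $\bfc$. By linearity,
$P_e\le P_p(F_\tau)$ and $P_x\le P_p(F_{-\tau})$.

Let $0<q\le p$. A word $\bfc$ of weight $\omega n>\delta n$ causes $F_\sigma$
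exactly when at least a fraction $\frac12+\frac\sigma\omega$ of its support is
in error. This fraction is at least $q$: for $\sigma=-\tau$ the hypothesis
gives $\tau/\omega\le(\delta-p)/(2\delta)\le\frac12-p$. Weights with
$\omega<2\tau$ can occur only for $\sigma=\tau$, and then they contribute
nothing. The Chernoff bound and \eqref{eq:spectrum} give
\begin{equation}\label{eq:binunion}
P_q(F_\sigma)\le n\max_{\max(\delta,2\tau)\le\omega\le1}
2^{-n(h(\delta)+f_q(\omega))},
\end{equation}
where
\begin{align*}
f_q(\omega)&=\omega D\big(\tfrac12+\tfrac\sigma\omega\,\big\|\,q\big)-h(\omega)\\
&=\Big(\frac\omega2+\sigma\Big)\log_2\frac{\omega/2+\sigma}q
+\Big(\frac\omega2-\sigma\Big)\log_2\frac{\omega/2-\sigma}{\bar q}
+\bar\omega\log_2\bar\omega.
\end{align*}
This function is convex on $[2\tau,1]$, and its derivative vanishes when
\begin{equation}\label{eq:stationary}
(\omega/2+\sigma)(\omega/2-\sigma)=q\bar q\,\bar\omega^2.
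\end{equation}
For $q=p$ the root is $\omega_0$. So if $\delta\ge\omega_0$, the exponent in
\eqref{eq:binunion} is $\delta D(\frac12+\frac\sigma\delta\|p)$, which is (a).

Next suppose that $a,b\in(0,1)$ satisfy
\begin{equation}\label{eq:ab}
a-b=2\sigma,\qquad \frac{ab}{\bar a\bar b}=\frac q{\bar q}.
\end{equation}
At $\omega=a\bar b+\bar ab$ we have
\[
\omega/2+\sigma=a\bar b,\qquad\omega/2-\sigma=\bar ab,\qquad
q\bar\omega=ab,\qquad\bar q\bar\omega=\bar a\bar b.
\]
Thus \eqref{eq:stationary} holds, and
\[
\min f_q=a\bar b\log_2\frac{a\bar b}q+\bar ab\log_2\frac{\bar ab}{\bar q}
+ab\log_2\frac{ab}q+\bar a\bar b\log_2\frac{\bar a\bar b}{\bar q}
=D(a\|q)-h(b).
\]
Consequently
\begin{equation}\label{eq:line}
P_q(F_\sigma)\le n2^{-n(D(a\|q)+h(\delta)-h(b))}.
\end{equation}

Along the line $a-b=2\sigma$ the ratio $ab/(\bar a\bar b)$ increases from $0$
to $\infty$, so \eqref{eq:ab} has exactly one solution. For $q=p$, solving the
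quadratic gives $(a,b)=(\rho_0^\pm,\rho_0^\mp)$, and \eqref{eq:line} is (b).

Finally, let $\delta<\rho_0^\mp$. Take $b=\delta$ and $a=\delta+2\sigma$, so that
$p\le a<\rho_0^\pm$, and define $q$ by \eqref{eq:ab}. Then $q<p$, and
\eqref{eq:line} reads $2^{nD(a\|q)}P_q(F_\sigma)\le n$. Lemma~\ref{lem:bsc}
gives $2^{nD(a\|p)}P_p(F_\sigma)\le n+1$, which is (c).
\end{proof}

\end{document}
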